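# Scattering from the event horizon to the Cauchy horizon for the wave and Klein–Gordon equations inside Kerr–Newman–(anti-)de Sitter black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the charged Klein–Gordon equation, which includes the wave equation, between the event horizon and the Cauchy horizon of a subextremal Kerr–Newman–(anti-)de Sitter black hole. Kehle and Shlapentokh-Rothman constructed a scattering theory for the wave equation inside Reissner–Nordström, and showed that it fails for a generic cosmological constant or field mass. They left open the problem of finding a theory for these cases and for Kerr.

We solve this problem for all subextremal parameters. Finite energy Cauchy data, data on the event horizon and data on the Cauchy horizon are related by Hilbert space isomorphisms. The horizon norm is explicit, and it couples the two components of a horizon at low frequency. For rotating black holes, and for charged fields on charged black holes, we prove that such a coupling is unavoidable. We also obtain sharp bounds for the transmission and reflection coefficients. The proof of the isomorphism does not separate the equation, and it applies to general bifurcate Killing horizons.

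## 1 Introduction

### 1.1 Background

In Boyer–Lindquist coordinates, the Kerr–Newman–(anti-)de Sitter metrics are

$$g=\rho^2\Big(\frac{dr^2}{\Delta_r}+\frac{d\theta^2}{\Delta_\theta}\Big)+\frac{\Delta_\theta\sin^2\theta}{\Xi^2\rho^2}\big(a\,dt-(r^2+a^2)d\phi\big)^2-\frac{\Delta_r}{\Xi^2\rho^2}\big(dt-a\sin^2\theta\,d\phi\big)^2,\tag{1.1}$$

where $\rho^2=r^2+a^2\cos^2\theta$, $\Xi=1+\frac{\Lambda a^2}3$, $\Delta_\theta=1+\frac{\Lambda a^2}3\cos^2\theta$ and

$$\Delta_r=(r^2+a^2)\big(1-\tfrac{\Lambda}{3}r^2\big)-2Mr+Q^2 .$$

We assume that $\Xi>0$, and that $\Delta_r$ has simple zeros $0<r_-<r_+$ and is negative between them. We call $\mathcal M=\mathbb R_t\times(r_-,r_+)\times\mathbb S^2$ a *subextremal interior*. Kerr is the case $Q=\Lambda=0$, $0<|a|<M$.

The function $-r$ is a time function on $\mathcal M$. The past boundary $r=r_+$ is the *event horizon*, and the future boundary $r=r_-$ is the *Cauchy horizon*. Each consists of two null components meeting in a bifurcation sphere.

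For $q,\mu\in\mathbb R$ we consider the equation

$$(\nabla^\alpha-iqA^\alpha)(\nabla_\alpha-iqA_\alpha)\psi=\mu\psi,\qquad A=-\frac{Qr}{\Xi\rho^2}(dt-a\sin^2\theta\,d\phi).\tag{1.2}$$

The Killing fields are spacelike in $\mathcal M$, so their conserved energies have no sign. The only scattering isomorphism known to us for (1.2) is the following.

**Theorem 1.1** (Kehle–Shlapentokh-Rothman [KS]). *Let $a=\Lambda=0$ and $q=\mu=0$. Evolution from the event horizon to the Cauchy horizon is an isomorphism for the norms given by the $\partial_t$-energy fluxes through the two components of each horizon. The corresponding statement is false for a generic cosmological constant, and for a generic mass $\mu$.*

The introduction of [KS] poses the open problem of formulating a scattering theory with a cosmological constant, for the Klein–Gordon equation, and inside Kerr. There is a further obstruction. Mokdad and Nasser [MN] proved that, even in the setting of Theorem 1.1, the horizon fluxes do not control the energy on an intermediate spacelike slice.

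Fix $r_0\in(r_-,r_+)$ and let $\Sigma=\{r=r_0\}\cong\mathbb R\times\mathbb S^2$. A solution has *finite energy* if $(\psi,\partial_r\psi)|_\Sigma\in H^1\times L^2$. This does not depend on $r_0$. The scattering problem has three parts.

1. (*Existence of scattering states*) What data does a finite energy solution induce on the two horizons?
2. (*Asymptotic completeness*) Exactly which horizon data arise, and do they determine the solution?
3. (*Scattering isomorphism*) In which Hilbert spaces is the map from the event horizon to the Cauchy horizon bounded and invertible?

We answer all three for every subextremal interior and all $q,\mu$.

### 1.2 Scattering in the black hole interior

#### 1.2.1 Radiation fields and their norms

For each horizon put $\delta_\pm=\Delta_r'(r_\pm)$ and

$$\kappa_\pm=\frac{|\delta_\pm|}{2\Xi(r_\pm^2+a^2)},\qquad \Omega_\pm=\frac{a}{r_\pm^2+a^2},\qquad \epsilon_\pm=\frac{qQr_\pm}{\Xi(r_\pm^2+a^2)} .$$

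Between $r_0$ and $r_\pm$ we use the variables

$$x=\frac{\delta_\pm}2\int_{r_0}^r\frac{dr'}{\Delta_r(r')},\qquad y=\kappa_\pm t,\qquad \phi_\pm=\phi-\Omega_\pm t,\qquad \psi_\pm=e^{i\epsilon_\pm t}\psi .\tag{1.3}$$

Thus $x=0$ on $\Sigma$, and $x\to-\infty$ at the horizon. Put $U=e^{x-y}$, $V=e^{x+y}$ and $z=UV=e^{2x}$. Each half of $\mathcal M$, with its horizon attached, is then the *wedge*

$$\mathcal W=\{U\ge0,\ V\ge0,\ UV\le1\}\times S,\qquad S=\mathbb S^2_{\theta,\phi_\pm}.$$

The horizon $\mathcal H$ is the union of $\mathcal H_A=\{U=0\}$ and $\mathcal H_B=\{V=0\}$. We write $\Sigma_x\cong\mathbb R_y\times S$ for the level sets of $x$. The space $C_c^\infty(\mathcal H)$ consists of the restrictions to $\mathcal H$ of functions in $C_c^\infty(\mathcal W)$. Its elements need not vanish on the bifurcation sphere.

**Definition 1.2.** A *free wave* is a solution $F\in C^1((-\infty,0]_x;H^{-1}(\mathbb R\times S))$ of $\partial_x^2F=\partial_y^2F$. It is the *radiation field* of a function $\psi$ on the wedge if

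$$\|\psi-F\|_{H^{-1}(\Sigma_x)}+\|\partial_x(\psi-F)\|_{H^{-1}(\Sigma_x)}\to0\qquad\text{as }x\to-\infty .$$

We identify $f\in C_c^\infty(\mathcal H)$ with the free wave having trace $f$, namely

$$F_f(U,V,\cdot)=f(0,V,\cdot)+f(U,0,\cdot)-f(0,0,\cdot).$$

**Definition 1.3.** Let $\lambda\geq 1$ range over the eigenvalues of $\mathcal L=(1-\Delta_S)^{1/2}$. For a free wave $F$, let $\hat F_\lambda(x,k)$ be the Fourier transform in $y$ of its projection to the $\lambda$-eigenspace. Put

$$F^0_\lambda(k)=\hat F_\lambda(-\log\lambda,k),\qquad F^1_\lambda(k)=\partial_x\hat F_\lambda(-\log\lambda,k).$$

For $|s|\le\frac12$, let $\mathcal E^s$ be the space of free waves with finite norm

$$\|F\|_{\mathcal E^s}^2=\sum_\lambda\int_{\mathbb R}(k^2+\lambda^2)^s\Big(\langle k\rangle\|F^0_\lambda(k)\|^2_{L^2(S)}+\langle k\rangle^{-1}\|F^1_\lambda(k)\|^2_{L^2(S)}\Big)dk .\tag{1.4}$$

The corresponding space of Cauchy data is $\mathcal X^s=H^{s+\frac12}\times H^{s-\frac12}$.

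In words, the part of $F$ with angular frequency $\lambda$ is measured on the hyperbola $UV=\lambda^{-2}$. With $\xi=x+\log\lambda$ we have

$$\hat F_\lambda=F_\lambda^0\cos k\xi+F_\lambda^1\,\frac{\sin k\xi}k,\qquad \langle k\rangle\Big|\frac{\sin k\xi}k\Big|\le1+|\xi| .\tag{1.5}$$

Since $(\log\lambda)^2\lesssim\lambda$, any $F^0,F^1$ for which (1.4) is finite define a free wave. Moreover $\mathcal E^s$ embeds continuously in $C^1([x_1,0];H^{-1})$ for each $x_1<0$. In particular $\mathcal E^s$ is a weighted $L^2$ space, and it is complete.

#### 1.2.2 The scattering theorem

**Theorem 1.4** (Scattering in subextremal interiors). *Let $\mathcal M$ be any subextremal interior and let $q,\mu\in\mathbb R$.*

*(i) (Existence of scattering states) If $\psi$ is a finite energy solution of (1.2), then $\psi_+$ and $\psi_-$ have unique radiation fields $F_+$ and $F_-$. For $|s|\le\frac12$,*

$$\|F_+\|_{\mathcal E^s}\asymp\|(\psi,\partial_r\psi)|_\Sigma\|_{\mathcal X^s}\asymp\|F_-\|_{\mathcal E^s}.\tag{1.6}$$

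*If $\psi$ is a solution such that $\psi_\pm$ is smooth on $\mathcal W$ with trace $f\in C_c^\infty(\mathcal H)$, then $\psi$ has finite energy and $F_\pm=F_f$.*

*(ii) (Asymptotic completeness) Every $F\in\mathcal E^{1/2}$ is the radiation field on the event horizon of exactly one finite energy solution. The same holds on the Cauchy horizon.*

*(iii) (Scattering isomorphism) For $|s|\le\frac12$, the space $C_c^\infty(\mathcal H)$ is dense in $\mathcal E^s$, and $\mathcal S:F_+\mapsto F_-$ extends to a Hilbert space isomorphism $\mathcal E^s\to\mathcal E^s$. It is the composition of two isomorphisms $\mathcal E^s\to\mathcal X^s\to\mathcal E^s$.*

*Remark.* Suppose $F=f_A(x+y)+f_B(x-y)$ with $f_A,f_B$ Schwartz functions on $\mathbb R\times S$. Then

$$F^0_\lambda=\lambda^{-ik}\hat f_{A,\lambda}(k)+\lambda^{ik}\hat f_{B,\lambda}(-k),\qquad F^1_\lambda=ik\big(\lambda^{-ik}\hat f_{A,\lambda}(k)-\lambda^{ik}\hat f_{B,\lambda}(-k)\big).$$

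For $|k|\ge1$, the $\mathcal E^0$ norm measures half a derivative of $f_A$ and $f_B$ along the null generators. For $|k|\le1$ it controls $k\hat f_A$, $k\hat f_B$ and the single combination $F^0$. If $f_B=0$, it is equivalent to the norm of $f_A$ in $H^{1/2}(\mathbb R;L^2(S))$.

*Remark.* Let $a=0$ and $q=0$. Then $\mathcal S$ commutes with translations in $t$, so we may insert a further weight $\langle k\rangle$ in the integrand defining $\mathcal E^0$. On $C_c^\infty(\mathcal H)$ the resulting squared norm is

$$2\int_{\mathcal H_A}|V\partial_Vf|^2\frac{dV}V+2\int_{\mathcal H_B}|U\partial_Uf|^2\frac{dU}U+\sum_\lambda\|(F_f)_\lambda\|^2_{L^2(\Sigma_{-\log\lambda})}.$$

Up to a constant, the first two terms are the fluxes of Theorem 1.1. So one extra term restores that theorem for all $\Lambda$ and $\mu$.

*Remark.* The norms (1.4) do not control derivatives transversal to the horizon. Theorem 1.4 is therefore consistent with the blue-shift instability.

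### 1.3 Necessity of the coupling, and fixed frequency scattering

Let $\mathcal D$ be the space of Schwartz functions on $\mathbb R\times\mathbb S^2$ whose Fourier transform in the first variable has compact support in $\mathbb R\setminus\{0\}$. Identify $(f_A,f_B)\in\mathcal D^2$ with $f_A(x+y)+f_B(x-y)$.

Call a norm on $\mathcal D^2$ *decoupled* if $\|(f_A,0)\|\lesssim\|(f_A,f_B)\|$, and if $(f_A,0)\mapsto\langle f_A,h\rangle_{L^2}$ is continuous for each $h\in\mathcal D$. Examples are sums over the two components of Killing fluxes, Sobolev norms or polynomially weighted $L^p$ norms.

**Theorem 1.5** (No decoupled scattering theory). *Suppose $a\ne0$ or $qQ\ne0$. There are no decoupled norms $\|\cdot\|_+$ and $\|\cdot\|_-$ such that $\|\mathcal SF\|_-\asymp\|F\|_+$ for all $F\in\mathcal D^2\cap\mathcal S^{-1}\mathcal D^2$.*

Next consider a separated solution $e^{-i\omega t}\Theta(\theta,\phi)u(r)$ with $\partial_\phi\Theta=im\Theta$, as in Section 6.2. Its frequencies along the two horizons are

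$$k_\pm=(\omega-m\Omega_\pm-\epsilon_\pm)/\kappa_\pm .$$

If $k_+k_-\ne0$, the *transmission* and *reflection coefficients* are defined by

$$u\sim e^{-ik_+x}\ \text{ as }r\to r_+,\qquad u\sim\mathfrak Te^{ik_-x}+\mathfrak Re^{-ik_-x}\ \text{ as }r\to r_- ,$$

where in each case $x$ is the variable (1.3) of that horizon.

**Corollary 1.6.** *Uniformly in $\omega$, $m$ and the angular eigenfunction $\Theta$,*

$$|\mathfrak T|^2+|\mathfrak R|^2\lesssim\frac{\langle k_+\rangle\langle k_-\rangle}{k_-^2}.$$

*For each $c>0$, the reverse inequality holds uniformly on $\{|k_+|+|k_-|\ge c\}$. In particular, on Kerr the bound is two-sided for all modes with $m\neq0$.*

### 1.4 Features of the proof

The proof has three steps.

1. *A model operator.* For $P_0=\partial_x^2-\partial_y^2+z\mathcal L^2$, each mode solves $u''+(k^2+\lambda^2e^{2x})u=0$. For $x\ge-\log\lambda$ there is an almost conserved adiabatic invariant. For $x\le-\log\lambda$ the potential is an integrable perturbation. Matching the two regimes produces (1.4).

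2. *Two reversible energy estimates.* For a general operator $P$ we use the multiplier $\partial_V+NU^2\partial_U$, with $N$ large, and its mirror image. Near $\mathcal H_B$ this is a red-shift vector field times the weight $U$. The weight cancels the red-shift, so the estimate holds in both time directions. It identifies Cauchy data in $e^{\pm y/2}(H^1\times L^2)$ with horizon spaces that do not depend on $P$.

3. *Interpolation.* These weighted estimates cannot be composed across $\Sigma$, because the weights $e^{\pm\kappa_+t/2}$ and $e^{\pm\kappa_-t/2}$ differ. Instead, consider the map sending a solution of $P_0$ to the solution of $P$ with the same horizon data. It is an automorphism of both weighted spaces, so by interpolation it is an automorphism of $H^1\times L^2$. This transfers step 1 to $P$.

### 1.5 Outline of the paper

Section 2 states a general form of the theorem and discusses earlier work. Sections 3, 4 and 5 carry out the three steps above. Section 6 returns to the black hole and proves Theorems 1.4 and 1.5 and Corollary 1.6. Appendix A concerns regularity up to the horizon.

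### Notation

We write $F\lesssim G$ if $F\le CG$ with $C$ depending only on the equation, and $F\asymp G$ if also $G\lesssim F$. Further dependence is shown by a subscript. Fourier transforms are unitary and $\langle k\rangle^2=1+k^2$. The measure on $S$ is omitted from integrals. We put $\mathcal X=\mathcal X^{1/2}=H^1\times L^2$ and $\psi[x]=(\psi,\partial_x\psi)|_{\Sigma_x}$. In the wedge, "future" means increasing $x$.

## 2 Wave operators at a bifurcate horizon

### 2.1 Wedge operators

In Sections 2–5, $S$ is any closed Riemannian manifold. We let $\nabla$ be the product connection on $\mathbb R^2_{x,y}\times S$, and indices $i,j$ refer to this product. The definitions of Section 1.2.1 apply unchanged.

**Definition 2.1.** A *wedge operator* is an operator

$$P=\partial_x^2-\partial_y^2-z\mathcal A,\qquad \mathcal A=\alpha^{ij}\nabla_i\nabla_j+\beta^i\nabla_i+\gamma,\tag{2.1}$$

on $\{x\le0\}$, with $\alpha$ real and symmetric, $\alpha^{xx}=0$ and $\beta,\gamma$ complex, such that:

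- **(W1)** The components of $\alpha,\beta,\gamma$ relative to $\partial_x$, $\partial_y$ and $TS$ extend smoothly to $\mathcal W$. They are bounded together with all their $\nabla$-derivatives, and $|\partial_x\alpha|+|\partial_y\alpha|\lesssim e^x$.
- **(W2)** The restriction of $\alpha$ to $T^*S$ is uniformly positive definite for all sufficiently negative $x$.
- **(W3)** On each slab $x_1\le x\le0$, $P$ is uniformly strictly hyperbolic with respect to $dx$.

This class is preserved by the reflection $y\mapsto-y$ and by taking formal adjoints. By (W1) and (W3), the Cauchy problem on each slab is well posed in $\mathcal X$. The same holds in $e^{\pm y/2}\mathcal X$, since conjugation by these weights changes only lower order terms.

**Theorem 2.2** (Scattering for wedge operators). *Let $P$ be a wedge operator.*

*(i) Each solution of $P\psi=0$ with $\psi[0]\in\mathcal X$ has a unique radiation field, denoted $W_P\psi[0]$.*

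*(ii) If a solution $\psi$ is smooth on $\mathcal W$ with trace $f\in C_c^\infty(\mathcal H)$, then $\psi[0]\in\mathcal X$ and $W_P\psi[0]=F_f$.*

*(iii) $W_P$ is an isomorphism $\mathcal X\to\mathcal E^{1/2}$, and it extends to an isomorphism $\mathcal X^s\to\mathcal E^s$ for $|s|\le\frac12$. The free waves $F_f$ are dense in $\mathcal E^s$.*

### 2.2 Killing horizons

The next lemma is not needed for Theorem 1.4, but it explains Definition 2.1. Near a compact bifurcation surface of a Killing horizon, the normal exponential map provides coordinates as in its statement.

**Lemma 2.3.** *Let $\tilde P$ be a second order operator with smooth coefficients and Lorentzian principal symbol on $\mathcal W$. Suppose that it commutes with $V\partial_V-U\partial_U$, and that the slices $\Sigma_x$ are spacelike. Then a nowhere vanishing multiple of $z\tilde P$ is a wedge operator.*

*Proof.* Let $p$ be the coefficient of a term containing $\partial_U^i\partial_V^j$, with $i\ge j$. Boost invariance gives $p(U,V,\cdot)=U^{i-j}p(1,z,\cdot)$, and similarly for $i\le j$. Hence

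$$\tilde P=4p_0\,\partial_U\partial_V+\mathcal B,$$

where $\mathcal B$ is of second order in $U\partial_U$, $V\partial_V$ and $\nabla_S$, and all coefficients are smooth on $[0,1]_z\times S$.

At $U=V=0$, the Lorentzian signature forces $p_0\neq0$ and makes the angular part of $-\mathcal B/p_0$ positive definite. Now $4z\,\partial_U\partial_V=\partial_x^2-\partial_y^2$. So the coefficient of $\partial_x^2$ in $z\tilde P$ is $p_0+O(z)$. It is also nonzero for $z>0$, because the slices are spacelike. Dividing by it gives (2.1), and (W1)–(W3) follow by compactness. ∎

Definition 2.1 does not require stationarity. For example, the proof of Theorem 1.4 also applies after a $C^0$-small perturbation of (1.1) that is bounded with all its derivatives and is supported in a compact range of $r$ in $(r_-,r_+)$.

### 2.3 Relationship to previous literature

**Scattering in black hole interiors.** Fixed frequency scattering inside Reissner–Nordström is classical, see [CH]. The closest work to ours is [KS]. It proves Theorem 1.1 through uniform bounds on $\mathfrak T$ and $\mathfrak R$, which rely on an explicit computation at $\omega=0$. Kehle [K1] obtained uniform bounds away from $\omega=0$ on Reissner–Nordström–AdS.

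The poles of $\mathfrak T$ and $\mathfrak R$ at $k_-=0$ are known, and they are central to [K2, KV]. Theorem 1.5 turns them into an obstruction for all decoupled norms. Interior scattering coefficients are used to prove instability of the Cauchy horizon in [LOS, S].

For Dirac fields, which have a positive conserved current, interior scattering was established in [HMN] and, with rotation, in [MP]. Scattering for waves outside Kerr is treated in [DRS].

**Regularity at horizons.** Hörmander [H] solved the characteristic problem in $H^1$ on spatially compact spacetimes. For non-degenerate energies that are invariant under time translation, the blue-shift obstructs a scattering isomorphism [DS]. The Sobolev exponent $\frac12$ appears as a threshold at the Cauchy horizon in [HV].

**Methods.** In Section 3 we split each mode at a frequency dependent time and build that time into the norm. This technique is taken from Li's sharp scattering theory at Kasner singularities [L], and Cicortas [C] uses a similar logarithmic correction on de Sitter space. Lemma 3.1 is a form of the Liouville–Green estimate [O]. The multiplier of Section 4 is a weighted version of the red-shift vector field of Dafermos and Rodnianski [DR]. Lemma 5.1 is interpolation with change of measure, due to Stein and Weiss [SW].

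## 3 Scattering for the model operator

### 3.1 Fourier decomposition

The operator $P_0=\partial_x^2-\partial_y^2+z\mathcal L^2$ is a wedge operator. For $k\in\mathbb R$ and $\lambda\ge1$ its modes solve

$$u''+\tau^2u=0,\qquad \tau^2=k^2+w,\qquad w=\lambda^2e^{2x}.\tag{3.1}$$

Put $x_\lambda=-\log\lambda\le0$ and $\mathcal I[u]=\tau|u|^2+\tau^{-1}|u'|^2$. Note that $\tau(x_\lambda)=\langle k\rangle$ and $\tau(0)^2=k^2+\lambda^2$. The constants in this section are absolute.

### 3.2 The high-frequency estimate

**Lemma 3.1.** *Solutions of (3.1) satisfy $\mathcal I[u](0)\asymp\mathcal I[u](x_\lambda)$.*

*Proof.* Let $b=\tau^{-1/2}$, $p_1=u/b$ and $p_2=bu'-b'u$. Then

$$p_1'=\tau p_2,\qquad p_2'=-\tau p_1-bb''p_1 .$$

Direct computation gives $b'=-\frac{w}{2\tau^2}b$ and $bb''=w\tau^{-3}\big(\frac{5w}{4\tau^2}-1\big)$.

On $[x_\lambda,0]$ we have $\tau\ge1$, so $|b'u|\le\frac12|p_1|$. Hence $|p_1|^2+|p_2|^2\asymp\mathcal I[u]$. The logarithmic derivative of $|p_1|^2+|p_2|^2$ has modulus at most $|bb''|\le w^{-1/2}$, whose integral over $[x_\lambda,0]$ is at most $1$. ∎

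### 3.3 The low-frequency estimate

**Lemma 3.2.** *For each solution $u$ of (3.1) there is a unique solution of $u_\infty''+k^2u_\infty=0$ such that $u-u_\infty$ and $u'-u_\infty'$ tend to $0$ as $x\to-\infty$. The map $u\mapsto u_\infty$ is a linear bijection, and $\mathcal I[u_\infty](x_\lambda)\asymp\mathcal I[u](x_\lambda)$.*

*Proof.* Let $\xi=x-x_\lambda\le0$ and $\mathbf u=(\langle k\rangle^{1/2}u,\langle k\rangle^{-1/2}u')$. Let $R(\xi)$ be the propagator of $u''+k^2u=0$ in these variables. By (1.5), $\|R(\pm\xi)\|\lesssim1+|\xi|$. Therefore $\mathbf v=R(-\xi)\mathbf u$ satisfies

$$|\mathbf v'|\lesssim(1+|\xi|)^2e^{2\xi}|\mathbf v| .$$

By Grönwall's inequality in both directions, $\mathbf v$ converges exponentially to a limit $\mathbf v_\infty$, and $|\mathbf v_\infty|\asymp|\mathbf v(0)|$. Let $u_\infty$ correspond to $R(\xi)\mathbf v_\infty$. This gives existence and the estimate.

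A solution of the free equation that tends to zero with its derivative vanishes, which gives uniqueness. Finally, an injective linear map between two-dimensional spaces is bijective. ∎

### 3.4 The scattering isomorphism

**Proposition 3.3.** *The map $u\mapsto u_\infty$, applied to each mode, defines an isomorphism $W_0:\mathcal X^s\to\mathcal E^s$ for $|s|\le\frac12$. If $P_0\psi=0$, $\psi[0]\in\mathcal X$ and $\psi$ has a radiation field $F$, then $F=W_0\psi[0]$.*

*Proof.* By Lemmas 3.1 and 3.2, $\mathcal I[u](0)\asymp\mathcal I[u_\infty](x_\lambda)$. Multiply by $(k^2+\lambda^2)^s$, integrate in $k$ and sum over an eigenbasis. The left side becomes the squared $\mathcal X^s$ norm, and the right side becomes (1.4).

For the last claim, choose $x_n\to-\infty$ along which the convergence in Definition 1.2 holds for almost every mode. For such a mode, the difference $d$ between $u_\infty$ and the corresponding mode of $F$ solves the free equation. Its conserved energy $k^2|d|^2+|d'|^2$ tends to zero along $x_n$. Hence $d=0$ when $k\neq0$. ∎

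## 4 The weighted energy estimates

Let $P$ be a wedge operator. Define weighted spaces $\mathcal X_A$ and $\mathcal X_B$ by

$$\|g\|_{\mathcal X_A}=\|e^{-y/2}g\|_{\mathcal X},\qquad \|g\|_{\mathcal X_B}=\|e^{y/2}g\|_{\mathcal X}.$$

The space $\mathcal X_A\cap\mathcal X_B$ embeds continuously in $\mathcal X$, and $C_c^\infty(\Sigma_0)^2$ is dense in it. We use the following lemma, proved in Appendix A.

**Lemma 4.1.** *There is a constant $C$ such that $U$ and $V$ increase by at most a factor $C$ along any past directed causal curve in $\{z>0\}$. Every solution with $\psi[0]\in C_c^\infty(\Sigma_0)^2$ extends to an element of $C_c^\infty(\mathcal W)$.*

### 4.1 The energy and its almost conservation

Let $L=\partial_x+\partial_y=2V\partial_V$ and $\underline L=\partial_x-\partial_y=2U\partial_U$, so that $P=L\underline L-z\mathcal A$. Define

$$\mathfrak e=V^{-1}|L\psi|^2+U\big(|\underline L\psi|^2+|\nabla_S\psi|^2+|\psi|^2\big),\qquad E_A[\psi](x)=\int_{\Sigma_x}\mathfrak e\,dy .$$

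Let $E_B$ be the mirror image of $E_A$ under $y\mapsto-y$. Write $|\psi|_1=|\nabla\psi|+|\psi|$. Since $U=zV^{-1}$ and $z\le1$,

$$U|\psi|_1^2\lesssim\mathfrak e,\qquad U|\psi|_1|L\psi|\lesssim e^x\mathfrak e,\qquad U|L\psi|^2\le z\,\mathfrak e.\tag{4.1}$$

In particular,

$$E_A[\psi](0)\asymp\|\psi[0]\|_{\mathcal X_A}^2,\qquad E_A[\psi](x)\gtrsim e^x\|\psi[x]\|^2_{\mathcal X_A}.\tag{4.2}$$

**Proposition 4.2.** *If $P\psi=0$ and $\psi[0]\in\mathcal X_A$, then $E_A[\psi](x)\asymp E_A[\psi](x')$ uniformly in $x,x'\le0$. The same holds with $B$ in place of $A$.*

*Proof.* By symmetry and density, it suffices to treat $E_A$ for smooth compactly supported data.

Write $\alpha(\psi)=\alpha^{ij}\nabla_i\psi\overline{\nabla_j\psi}$. Let $Y\in\{L,\underline L\}$, and let $v(x,y)>0$ satisfy $|\nabla v|\lesssim v$. The product rule gives

$$
\begin{aligned}
-2v\operatorname{Re}\big(\mathcal A\psi\,\overline{Y\psi}\big)={}&\nabla_i\Big(v\,\alpha(\psi)Y^i-2v\operatorname{Re}\big(\overline{Y\psi}\,\alpha^{ij}\nabla_j\psi\big)\Big)\\
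&-Y(v\alpha^{ij})\nabla_i\psi\overline{\nabla_j\psi}+O\big(v|\psi|_1|Y\psi|\big).
\end{aligned}\tag{4.3}
$$

By (W2) there are $c,C_0>0$ such that, for sufficiently negative $x$,

$$\alpha(\psi)\ge c|\nabla_S\psi|^2-C_0\big(|L\psi|^2+|\underline L\psi|^2\big).\tag{4.4}$$

Put $N=C_0+1$ and $Z=V^{-1}L+NU\underline L$. We expand the identity $2\operatorname{Re}(P\psi\,\overline{Z\psi})=0$.

- Since $\underline LV=LU=0$, the term $L\underline L\psi$ contributes exactly $\underline L(V^{-1}|L\psi|^2)+L(NU|\underline L\psi|^2)$.
- The term $-z\mathcal A\psi$, paired with $V^{-1}L\psi$, is (4.3) with $Y=L$ and $v=U$. Here $L(U\alpha)=UL\alpha=O(e^xU)$. By (4.1), the second line of (4.3) is $O(e^x\mathfrak e)$. So is the second term inside the divergence.
- The term $-z\mathcal A\psi$, paired with $NU\underline L\psi$, is (4.3) with $Y=\underline L$ and $v=NzU$. Both the current and the second line are $O(z\mathfrak e)$.

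We also have $L(U|\psi|^2)=O(e^x\mathfrak e)$ by (4.1). Adding these, we obtain a vector field

$$J=V^{-1}|L\psi|^2\,\underline L+U\big(N|\underline L\psi|^2+\alpha(\psi)+|\psi|^2\big)L+J'$$

with $|J'|+|\operatorname{div}J|\lesssim e^x\mathfrak e$.

By (4.1) and (4.4), there is $x_0$ such that $J^x\asymp\mathfrak e$ for $x\le x_0$. In that range

$$\Big|\frac d{dx}\int_{\Sigma_x}J^x\Big|\lesssim e^x\int_{\Sigma_x}J^x .$$

Grönwall's inequality in both directions proves the claim on $(-\infty,x_0]$. On $[x_0,0]$ it is the standard energy estimate. ∎

### 4.2 Solving from the horizon

For $f\in C_c^\infty(\mathcal H)$ put

$$\|f\|_A^2=\int_{\mathcal H_A}4|\partial_Vf|^2\,dV+\int_{\mathcal H_B}\big(4|U\partial_Uf|^2+|\nabla_Sf|^2+|f|^2\big)\,dU,$$

and let $\|f\|_B$ be its mirror image. These are norms, and they do not depend on $P$. On $\Sigma_x$ we have $|dy|=|dV|/V=|dU|/U$. Dominated convergence therefore gives

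$$\lim_{x\to-\infty}E_A[\varphi](x)=\big\|\varphi|_{\mathcal H}\big\|_A^2\qquad\text{for }\varphi\in C_c^\infty(\mathcal W).\tag{4.5}$$

**Proposition 4.3.** *For each $f\in C_c^\infty(\mathcal H)$ there is a solution $\psi_f$ of $P\psi=0$, linear in $f$, with the following properties. We write $G_Pf=\psi_f[0]$.*

*(a) $\|G_Pf\|_{\mathcal X_A}\asymp\|f\|_A$ and $\|G_Pf\|_{\mathcal X_B}\asymp\|f\|_B$.*

*(b) $\|(\psi_f-F_f)[x]\|_{\mathcal X}\lesssim_fe^{x/2}$ and $\|F_f[x]\|_{\mathcal X}\lesssim_f\langle x\rangle^{1/2}$.*

*(c) Any solution that is smooth on $\mathcal W$ and has trace $f$ equals $\psi_f$. In particular, the range of $G_P$ contains $C_c^\infty(\Sigma_0)^2$.*

*Proof.* Choose $\varphi\in C_c^\infty(\mathcal W)$ with trace $f$, and put

$$h=-P\varphi=-z(4\partial_U\partial_V-\mathcal A)\varphi .$$

Then $|h|\lesssim_\varphi z$, and $h$ is supported in some set $\{U,V\le R'\}$. The energy $E_A$ of the data $(0,h)$ on $\Sigma_x$ is at most

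$$2\int_{\Sigma_x}V^{-1}|h|^2\,dy\lesssim_\varphi z\int_{U\le R'}U\,dy\lesssim_\varphi e^{2x},$$

and likewise for $E_B$.

Let $\mathcal U(x,x')$ be the propagator of $P$. By Proposition 4.2, the Duhamel integral

$$\chi[x]=\int_{-\infty}^x\mathcal U(x,x')\big(0,h(x')\big)\,dx'$$

converges in $\mathcal X_A\cap\mathcal X_B$. It solves $P\chi=h$, and

$$E_A[\chi](x)+E_B[\chi](x)\lesssim_\varphi e^{2x}.\tag{4.6}$$

Put $\psi_f=\varphi+\chi$. By (4.5) and (4.6), $E_A[\psi_f](x)\to\|f\|_A^2$. Proposition 4.2 and (4.2) then give (a). Applying (a) to the difference of two extensions shows that $\psi_f$ does not depend on $\varphi$. Linearity follows.

For (b) and (c), take $R\ge1$ with $\operatorname{supp}f\subset\{U,V<R\}$. Let $\zeta(U,V)$ be smooth, compactly supported and equal to $1$ on $\{U,V\le R\}$.

To prove (b), take $\varphi=\zeta F_f$. By (4.2) and (4.6), $\|\chi[x]\|_{\mathcal X}\lesssim_fe^{x/2}$. On $\{V\ge R\}$ we have $F_f=f(U,0,\cdot)-f(0,0,\cdot)$, so $|F_f|_1\lesssim_fU=z/V$. A symmetric bound holds on $\{U\ge R\}$. Hence

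$$\|((1-\zeta)F_f)[x]\|_{\mathcal X}\lesssim_fz .$$

On $\Sigma_x\cap\{U,V\le R\}$, which has length $O_f(\langle x\rangle)$ in $y$, the quantity $|F_f|_1$ is bounded. This proves (b).

To prove (c), let $\psi$ be the given solution and take $\varphi=\zeta\psi$. Then $h$ vanishes on $\{U,V<R\}$. By Lemma 4.1 and finite speed of propagation, $\chi$ vanishes on $\{U,V<R/C\}$. So $\psi_f=\psi$ there, and $R$ is arbitrary. The last claim now follows from Lemma 4.1. ∎

## 5 Scattering for wedge operators

### 5.1 Removing the weights

**Lemma 5.1.** *Let $\mathcal R$ be a subspace of $\mathcal X_A\cap\mathcal X_B$ containing $C_c^\infty(\Sigma_0)^2$. Let $T:\mathcal R\to\mathcal X_A\cap\mathcal X_B$ be linear, with norm at most $C_1$ in each of $\mathcal X_A$ and $\mathcal X_B$. Then $\|Tg\|_{\mathcal X}\lesssim C_1\|g\|_{\mathcal X}$ for all $g\in\mathcal R$.*

*Proof.* For $g,g'\in C_c^\infty(\Sigma_0)^2$, the function

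$$\Phi(\zeta)=e^{\zeta^2}\big\langle e^{-\zeta y/2}\,T(e^{\zeta y/2}g),\,g'\big\rangle_{L^2}$$

is entire and is bounded on $|\operatorname{Re}\zeta|\le1$. For real $\eta$, multiplication by $e^{i\eta y}$ has norm $O(\langle\eta\rangle)$ on $\mathcal X$. Hence, on the lines $\operatorname{Re}\zeta=\pm1$,

$$|\Phi(\zeta)|\lesssim C_1\|g\|_{\mathcal X}\|g'\|_{H^{-1}\times L^2}.$$

The three lines theorem gives the same bound at $\zeta=0$, which is the claim for $g\in C_c^\infty(\Sigma_0)^2$. The general case follows by approximation in $\mathcal X_A\cap\mathcal X_B$. ∎

### 5.2 Existence of radiation fields

*Proof of Theorem 2.2(i) and (ii).* By Proposition 4.2 and (4.2), $\mathcal U(x,0)$ has norm $O(e^{-x/2})$ on $\mathcal X_A$ and on $\mathcal X_B$. By Lemma 5.1 the same holds on $\mathcal X$. Since $\alpha^{xx}=0$, we have $\|\mathcal A\psi\|_{H^{-1}(\Sigma_x)}\lesssim\|\psi[x]\|_{\mathcal X}$. Therefore

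$$\|z\mathcal A\psi\|_{H^{-1}(\Sigma_x)}\lesssim e^{3x/2}\|\psi[0]\|_{\mathcal X}.$$

With $D_y=-i\partial_y$, define

$$F(x)=\psi(x)-\int_{-\infty}^x\frac{\sin((x-x')D_y)}{D_y}\,(z\mathcal A\psi)(x')\,dx' .$$

This is a free wave, and

$$\|\psi-F\|_{H^{-1}(\Sigma_x)}+\|\partial_x(\psi-F)\|_{H^{-1}(\Sigma_x)}\lesssim e^{3x/2}\|\psi[0]\|_{\mathcal X}.\tag{5.1}$$

So $F$ is a radiation field of $\psi$.

If $G$ is the difference of two radiation fields, then $\|\partial_xG\|_{H^{-2}}^2+\|\partial_yG\|^2_{H^{-2}}$ is conserved and tends to zero. Thus $\partial_yG=0$, and $G\in H^{-1}$ forces $G=0$. This proves (i).

By Proposition 4.3(b),

$$W_PG_Pf=F_f\qquad\text{for all }f\in C_c^\infty(\mathcal H).\tag{5.2}$$

Together with Proposition 4.3(c), this gives (ii). ∎

### 5.3 The isomorphism at finite energy

*Proof of Theorem 2.2(iii) for $s=\frac12$.* Apply Proposition 4.3 to both $P$ and $P_0$. The map

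$$T:G_{P_0}f\longmapsto G_Pf$$

is a linear bijection between two subspaces of $\mathcal X_A\cap\mathcal X_B$, each of which contains $C_c^\infty(\Sigma_0)^2$. By Proposition 4.3(a), $T$ and $T^{-1}$ are bounded in both weighted norms. By Lemma 5.1 they are bounded in $\mathcal X$.

By (5.2) for $P_0$ and Proposition 3.3, we have $F_f=W_0G_{P_0}f$. Hence the $F_f$ form a dense subspace of $\mathcal E^{1/2}$, and

$$\|G_Pf\|_{\mathcal X}\asymp\|G_{P_0}f\|_{\mathcal X}\asymp\|F_f\|_{\mathcal E^{1/2}}.\tag{5.3}$$

The $G_Pf$ are dense in $\mathcal X$, so $G_Pf\mapsto F_f$ extends to an isomorphism $\mathcal X\to\mathcal E^{1/2}$.

By (5.2), this extension agrees with $W_P$ on a dense set. By (1.5) and (5.1), both maps are continuous from $\mathcal X$ to $C^1([x_1,0];H^{-1})$ for every $x_1$. They are therefore equal. ∎

### 5.4 Lower regularity

*Proof of Theorem 2.2(iii) for $-\frac12\le s<\frac12$.* Write $P=\partial_x^2-zP_1\partial_x-P_2$, where $P_j$ is a differential operator of order $j$ on $\Sigma_x$. For finite energy solutions of $P\psi=0$ and $P^*\psi^*=0$, Green's formula shows that

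$$\Gamma(\psi,\psi^*)=\langle\partial_x\psi-zP_1\psi,\psi^*\rangle_{L^2(\Sigma_x)}-\langle\psi,\partial_x\psi^*\rangle_{L^2(\Sigma_x)}$$

is independent of $x$. At $x=0$, this pairing identifies $\mathcal X^{-1/2}=L^2\times H^{-1}$ with the antidual of $\mathcal X$, with equivalent norms.

Let $f,f'\in C_c^\infty(\mathcal H)$. Let $\psi_f$ and $\psi_{f'}^*$ be given by Proposition 4.3 for $P$ and $P^*$, and put $F=F_f$ and $G=F_{f'}$. Letting $x\to-\infty$ and using Proposition 4.3(b), we find

$$\Gamma(\psi_f,\psi^*_{f'})=\langle\partial_xF,G\rangle-\langle F,\partial_xG\rangle=\sum_\lambda\int\big(\langle F^1_\lambda,G^0_\lambda\rangle-\langle F^0_\lambda,G^1_\lambda\rangle\big)\,dk .$$

The last step uses that the Wronskian of each pair of free modes is constant in $x$. The right side is a pairing that identifies $\mathcal E^{-1/2}$ with the antidual of $\mathcal E^{1/2}$.

Divide by $\|G_{P^*}f'\|_{\mathcal X}\asymp\|G\|_{\mathcal E^{1/2}}$ and take the supremum over $f'$. By density,

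$$\|G_Pf\|_{\mathcal X^{-1/2}}\asymp\|F_f\|_{\mathcal E^{-1/2}} .$$

Thus $W_P$ extends to an isomorphism $\mathcal X^{-1/2}\to\mathcal E^{-1/2}$. Both $\mathcal X^s$ and $\mathcal E^s$ are scales of weighted $L^2$ spaces. Complex interpolation, applied to $W_P$ and $W_P^{-1}$, gives the remaining values of $s$. The $F_f$ are dense in $\mathcal E^s$ because they are dense in $\mathcal E^{1/2}$. ∎

## 6 Scattering in the black hole interior

### 6.1 Proof of Theorem 1.4

Multiplying (1.2) by $\rho^2\Delta_r$ gives

$$(\Delta_r\partial_r)^2\psi-X_r^2\psi+\Delta_r(\mathcal Q-\mu\rho^2)\psi=0,\tag{6.1}$$

where

$$X_r=\Xi\big((r^2+a^2)\partial_t+a\partial_\phi\big)+iqQr,\qquad \mathcal Q=\frac1{\sin\theta}\partial_\theta\Delta_\theta\sin\theta\,\partial_\theta+\frac{\Xi^2(a\sin^2\theta\,\partial_t+\partial_\phi)^2}{\Delta_\theta\sin^2\theta}.$$

The operator $\mathcal Q$ is smooth on $\mathbb R\times\mathbb S^2$, because $\Xi-\Delta_\theta$ is a constant multiple of $\sin^2\theta$.

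Fix one horizon and pass to the variables (1.3). Since $r_\pm$ is a simple zero of $\Delta_r$, the function $z$ equals $|r-r_\pm|$ times a smooth positive function. Hence $r$, $(r-r_\pm)/z$ and $|\Delta_r|/z>0$ are smooth functions of $z\in[0,1]$.

Acting on $\psi_\pm$, the operator $\Delta_r\partial_r$ becomes $\frac12\delta_\pm\partial_x$, and $\partial_t$ becomes $\kappa_\pm\partial_y-\Omega_\pm\partial_{\phi_\pm}-i\epsilon_\pm$. The constants were chosen so that

$$X_r=\tfrac12|\delta_\pm|\partial_y+(r-r_\pm)Y,\qquad Y=\Xi(r+r_\pm)\partial_t+iqQ .$$

After multiplication by $4/\delta_\pm^2$, equation (6.1) therefore has the form (2.1) with

$$\mathcal A=\frac4{\delta_\pm^2}\Big[\frac{r-r_\pm}z\big(|\delta_\pm|\partial_y+(r-r_\pm)Y\big)Y+\frac{|\Delta_r|}z(\mathcal Q-\mu\rho^2)\Big].$$

The coefficients are smooth on $[0,1]_z\times\mathbb S^2$ and independent of $y$, so (W1) holds. At $z=0$ the angular part of $\alpha$ is a positive multiple of

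$$\Delta_\theta\,\eta_\theta^2+\frac{\Xi^2(1-a\Omega_\pm\sin^2\theta)^2}{\Delta_\theta\sin^2\theta}\,\eta_\phi^2 .$$

This is positive definite because $0\le a\Omega_\pm<1$, so (W2) holds. Condition (W3) holds because $dr$ is timelike in $\mathcal M$.

Finally, the changes of variables (1.3) preserve every Sobolev space on $\Sigma$. Theorem 1.4 follows by applying Theorem 2.2 to the two wedges. ∎

### 6.2 Separated solutions

Fix $m\in\mathbb Z$. Replace $\partial_t$ by $-i\omega$ in $-\mathcal Q+\mu a^2\cos^2\theta$, and restrict to functions with $\partial_\phi\Theta=im\Theta$. This gives a self-adjoint Sturm–Liouville operator with simple eigenvalues that depends analytically on $\omega$. Fix a branch of eigenvalues $\nu(\omega)$, with unit eigenfunctions $\Theta_\omega\in C^\infty(\mathbb S^2)$ that are smooth in $\omega$.

Let $\sigma=\int_{r_0}^rdr/\Delta_r$, so that $\sigma\to\mp\infty$ as $r\to r_\pm$. The function $e^{-i\omega t}\Theta_\omega u$ solves (6.1) exactly when

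$$\partial_\sigma^2u+\big(K^2+|\Delta_r|(\nu+\mu r^2)\big)u=0,\qquad K=\Xi\big((r^2+a^2)\omega-am\big)-qQr .\tag{6.2}$$

The potential is real. It converges exponentially to $K_\pm^2$, where $K_\pm=K(r_\pm)=\frac12|\delta_\pm|k_\pm$.

The usual Volterra equations give solutions $u_\pm\sim e^{-iK_\pm\sigma}$ as $r\to r_\pm$. They are smooth in $\omega\in\mathbb R$, including where $K_\pm=0$. Their asymptotics, and those of their derivatives, are locally uniform in $\omega$.

For $k_+k_-\neq0$, the definition of $\mathfrak T,\mathfrak R$ and conservation of the Wronskian give

$$u_+=\mathfrak Tu_-+\mathfrak R\,\overline{u_-},\qquad |\mathfrak T|^2-|\mathfrak R|^2=\frac{K_+}{K_-},\qquad u_-=\frac{K_-}{K_+}\big(\overline{\mathfrak T}u_+-\mathfrak R\,\overline{u_+}\big).\tag{6.3}$$

Let $I$ be an open interval on which $k_+k_-\ne0$, and let $b\in C_c^\infty(I)$. The wave packets

$$\Psi^\pm[b]=\int b(\omega)e^{-i\omega t}\Theta_\omega\,u_\pm\,d\omega$$

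have finite energy. Their radiation fields are obtained by replacing $u_\pm$ with its asymptote at the relevant horizon, and they lie in $\mathcal D^2$. On the event horizon, $\Psi^+[b]$ has only an $A$-component. On the Cauchy horizon, $\Psi^-[b]$ has only a $B$-component.

### 6.3 Proof of Theorem 1.5

We have $k_\pm=0$ exactly at $\omega_\pm=m\Omega_\pm+\epsilon_\pm$. If $a\neq0$, then $\Omega_+\ne\Omega_-$. If $a=0$ and $qQ\neq0$, then $\epsilon_+\neq\epsilon_-$. In either case we can choose $m$ with $\omega_+\ne\omega_-$.

At $\omega=\omega_-$, the solution $u_-$ is real and nonzero. The solution $u_+$ is not a multiple of a real solution, because $\operatorname{Wr}(u_+,\overline{u_+})=2iK_+\neq0$. Hence $\operatorname{Wr}(u_+,\overline{u_-})\ne0$ at $\omega_-$. Since $2iK_-\mathfrak T=\operatorname{Wr}(u_+,\overline{u_-})$, the real function

$$\mathfrak N=|\mathfrak T|^2K_-/K_+$$

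satisfies $|\mathfrak N(\omega)|\to\infty$ as $\omega\to\omega_-$.

Suppose that norms as in the theorem exist. Let $F[b]$ be the radiation field of $\Psi^+[b]$ on the event horizon. By (6.3), the $B$-component of $\mathcal SF[b]$ is the radiation field of $\Psi^-[\mathfrak Tb]$ on the Cauchy horizon. Again by (6.3), the $A$-component of its image under $\mathcal S^{-1}$ is $F[\mathfrak Nb]$.

Each of these four operations is bounded by assumption. Hence

$$\|F[\mathfrak Nb]\|_+\le C_1\|F[b]\|_+,$$

with $C_1$ independent of $I$ and $b$.

Choose $I$ near $\omega_-$ on which $\mathfrak N$ has constant sign and $|\mathfrak N|\ge2C_1$, and fix $b\ne0$. Pair the $A$-component of $F[\mathfrak N^nb]$ with that of $F[b]$. By Plancherel's theorem and the continuity of this pairing, for every $n$,

$$(2C_1)^n\int|b|^2d\omega\le\Big|\int\mathfrak N^n|b|^2d\omega\Big|\lesssim_b\|F[\mathfrak N^nb]\|_+\le C_1^n\|F[b]\|_+ .$$

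This is false for large $n$. ∎

### 6.4 Proof of Corollary 1.6

To an asymptote $(c_1e^{-ikx}+c_2e^{ikx})\Theta_\omega$ associate

$$v^0=(c_1\mathcal L^{ik}+c_2\mathcal L^{-ik})\Theta_\omega,\qquad v^1=-ik(c_1\mathcal L^{ik}-c_2\mathcal L^{-ik})\Theta_\omega,$$

and $n=\langle k\rangle\|v^0\|^2+\langle k\rangle^{-1}\|v^1\|^2$. Since $\mathcal L^{\pm ik}$ is unitary,

$$k^2\|v^0\|^2+\|v^1\|^2=2k^2\big(|c_1|^2+|c_2|^2\big),\qquad |\operatorname{Im}\langle v^1,v^0\rangle|=|k|\,\big||c_1|^2-|c_2|^2\big| .\tag{6.4}$$

Let $n_\pm(\omega)$ be the values of $n$ for the two asymptotes of $u_+\Theta_\omega$. They are continuous on $I$, and the radiation fields of $\Psi^+[b]$ satisfy

$$\|F_\pm\|^2_{\mathcal E^0}=2\pi\kappa_\pm\int|b|^2n_\pm\,d\omega .$$

Since $b$ is arbitrary, (1.6) with $s=0$ gives $n_-\asymp n_+\asymp\langle k_+\rangle$. The constants do not depend on $\omega$, $m$ or the branch.

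Put $\mathfrak Z=|\mathfrak T|^2+|\mathfrak R|^2$. By (6.4), $2k_-^2\mathfrak Z\le\langle k_-\rangle n_-$. This is the upper bound.

We also have $n_-\le4\langle k_-\rangle\mathfrak Z$. This gives the lower bound when $|k_-|\ge c/2$.

It remains to treat $|k_-|<c/2\le|k_+|$. At the Cauchy horizon, (6.3) and (6.4) give

$$|k_+|\lesssim\|v^0\|\,\|v^1\|\lesssim\langle k_+\rangle^{1/2}\|v^1\| .$$

Hence $2k_-^2\mathfrak Z\ge\|v^1\|^2\gtrsim_c\langle k_+\rangle\langle k_-\rangle$.

On Kerr, $\kappa_+k_+-\kappa_-k_-=m(\Omega_--\Omega_+)$. So $|k_+|+|k_-|$ is bounded below whenever $m\ne0$. ∎

## Appendix A: Regularity up to the horizon

*Proof of Lemma 4.1.* By (2.1), causal curves satisfy $|dy/dx|\le1+O(z)$. Since $z$ is integrable in $x$, the functions $\log U=x-y$ and $\log V=x+y$ increase by a bounded amount towards the past. This is the first claim. It implies that a solution with compactly supported data is supported in some set $\{U,V\le R\}$.

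The operator $z^{-1}P=4\partial_U\partial_V-\mathcal A$ has smooth coefficients on $\mathcal W$. Its principal symbol $p$ is $4\xi_U\xi_V$ minus a quadratic form in $(U\xi_U,V\xi_V,\eta)$ with bounded coefficients. On $\mathcal H_A$,

$$p=\xi_V\big(4\xi_U+\ell(\xi_V,\eta)\big)-\alpha|_{T^*S}(\eta,\eta),$$

with $\ell$ linear. By (W2) this is Lorentzian, and $\mathcal H_A$ is null. The same holds on $\mathcal H_B$.

For $\varepsilon>0$ put $t_\varepsilon=(U+\varepsilon)(V+\varepsilon)$. Then

$$p(dt_\varepsilon)=4t_\varepsilon+O(t_\varepsilon^2),$$

uniformly in $\varepsilon$. Hence there is $c\in(0,1)$ such that $t_\varepsilon$ is a time function on the compact set $K_\varepsilon=\{t_\varepsilon\le c\}\cap\mathcal W$.

Take $\varepsilon$ small enough that $K_\varepsilon$ contains $\{U,V\le R,\ UV\le c/2\}$, and that $\{t_\varepsilon=c\}$ meets $\mathcal H$ only outside $\{U,V\le R\}$. The Cauchy data of $\psi$ on $\{t_\varepsilon=c\}$ are then smooth and vanish near $\mathcal H$. Extend the operator and this hypersurface slightly across $\mathcal H$, and extend the data by zero.

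Future directed causal curves cannot leave $\mathcal W$ through the null hypersurfaces $\mathcal H_A$ and $\mathcal H_B$. So $K_\varepsilon$ lies in the past domain of dependence of the extended hypersurface. Solving the Cauchy problem backwards gives a smooth function on $K_\varepsilon$, and by uniqueness it equals $\psi$ where $z>0$. ∎

## References

- [C] S. Cicortas, *Scattering for the wave equation on de Sitter space in all even spatial dimensions*, arXiv preprint, 2023.
- [CH] S. Chandrasekhar and J. B. Hartle, *On crossing the Cauchy horizon of a Reissner–Nordström black-hole*, Proc. Roy. Soc. London A 384 (1982), 301–315.
- [DR] M. Dafermos and I. Rodnianski, *The red-shift effect and radiation decay on black hole spacetimes*, Comm. Pure Appl. Math. 62 (2009), 859–919.
- [DRS] M. Dafermos, I. Rodnianski and Y. Shlapentokh-Rothman, *A scattering theory for the wave equation on Kerr black hole exteriors*, arXiv:1412.8379.
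- [DS] M. Dafermos and Y. Shlapentokh-Rothman, *Time-translation invariance of scattering maps and blue-shift instabilities on Kerr black hole spacetimes*, arXiv:1512.08260.
- [H] L. Hörmander, *A remark on the characteristic Cauchy problem*, J. Funct. Anal. 93 (1990), 270–277.
- [HMN] D. Häfner, M. Mokdad and J.-P. Nicolas, *Scattering theory for Dirac fields inside a Reissner–Nordström-type black hole*, arXiv:2007.16139.
- [HV] P. Hintz and A. Vasy, *Analysis of linear waves near the Cauchy horizon of cosmological black holes*, arXiv:1512.08004.
- [K1] C. Kehle, *Uniform boundedness and continuity at the Cauchy horizon for linear waves on Reissner–Nordström–AdS black holes*, arXiv:1812.06142.
- [K2] C. Kehle, *Diophantine approximation as Cosmic Censor for Kerr–AdS black holes*, arXiv:2007.12614.
- [KS] C. Kehle and Y. Shlapentokh-Rothman, *A scattering theory for linear waves on the interior of Reissner–Nordström black holes*, Ann. Henri Poincaré 20 (2019), 1583–1650.
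- [KV] C. Kehle and M. Van de Moortel, *Strong Cosmic Censorship in the presence of matter: the decisive effect of horizon oscillations on the black hole interior geometry*, arXiv:2105.04604.
- [L] W. Li, *Scattering towards the singularity for the wave equation and the linearized Einstein–scalar field system in Kasner spacetimes*, arXiv:2401.08437.
- [LOS] J. Luk, S.-J. Oh and Y. Shlapentokh-Rothman, *A scattering theory approach to Cauchy horizon instability and applications to mass inflation*, arXiv:2201.12294.
- [MN] M. Mokdad and R. Nasser, *On the scattering of waves inside charged spherically symmetric black holes*, arXiv:2110.04894.
- [MP] M. Mokdad and M. Provci, *Scattering of Dirac fields in the interior of Kerr–Newman(–anti)–de Sitter black holes via comparison and symmetry operators*, arXiv:2303.03835.
- [O] F. W. J. Olver, *Asymptotics and Special Functions*, Academic Press, 1974.
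- [S] J. Sbierski, *Instability of the Kerr Cauchy horizon under linearised gravitational perturbations*, arXiv:2201.12295.
- [SW] E. M. Stein and G. Weiss, *Interpolation of operators with change of measures*, Trans. Amer. Math. Soc. 87 (1958), 159–172.
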